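\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\var}{\varepsilon}
\newcommand{\bk}{\bar\kappa}
\newcommand{\mm}{\mathsf{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[High-friction limit of the Vlasov-Navier-Stokes system]{High-friction limit of the Vlasov-Navier-Stokes system for large finite-energy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83; 35Q30; 35B25}
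\keywords{Vlasov-Navier-Stokes system, relaxation limit, Leray solutions, ill-prepared data}

\begin{document}

\begin{abstract}
We justify the high-friction limit of the Vlasov-Navier-Stokes system without velocity diffusion, for Leray solutions with large and ill-prepared data on the torus. The main estimate says that the particle density is bounded, uniformly in time and in the Stokes number $\var$, once particles of total mass $O(\var)$ have been removed. In dimension two we deduce global-in-time convergence to a weak solution of the inhomogeneous incompressible Navier-Stokes equations. In dimension three we obtain convergence at rate $\sqrt\var$ for as long as the limit is smooth and, for light particles, global-in-time convergence to a Leray solution. The proof uses a threshold and a damped mode along the particle trajectories, which resemble those used by Crin-Barat and Shou for the Jin-Xin system in Fourier space.
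\end{abstract}
\maketitle

\section{Introduction}

Sprays, aerosols and dilute suspensions consist of small particles that are carried by a viscous fluid and act back on it through friction. Their standard kinetic model is the Vlasov-Navier-Stokes system
\begin{equation}\label{VNS}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+\frac1\var\dv_v\big((u-v)f\big)=0,\\
&\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=\frac\kappa\var\int_{\R^d}(v-u)f\,dv,\qquad \dv u=0,
\end{aligned}
\right.
\end{equation}
which we consider for $x\in\T^d=\R^d/\Z^d$ and $v\in\R^d$, with $d=2$ or $3$. Here $f(t,x,v)\geq0$ is the distribution function of the particles and $u(t,x)$ is the velocity of the fluid. The Stokes number $\var\in(0,1]$ is the relaxation time of a particle, and $\kappa\in(0,1]$ is the mass ratio of the two phases. We write $\rho=\int f\,dv$ and $j=\int vf\,dv$.

When $\var\to0$, friction should force the particles to move with the fluid, so that $f\to\rho^*\otimes\delta_{v=u^*}$. If $\kappa\to\bk$, the formal limit is
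\begin{equation}\label{INS}
\left\{
\begin{aligned}
&\partial_t\rho^*+\dv(\rho^*u^*)=0,\qquad \dv u^*=0,\\
&\partial_t\big((1+\bk\rho^*)u^*\big)+\dv\big((1+\bk\rho^*)u^*\otimes u^*\big)-\Delta u^*+\nabla p^*=0.
\end{aligned}
\right.
\end{equation}
Two regimes are usually distinguished.
\begin{itemize}
\item[(F)] \emph{Fine particles}: $\kappa=\bk=1$. Then \eqref{INS} is the inhomogeneous incompressible Navier-Stokes system, with density $1+\rho^*$.
\item[(L)] \emph{Light particles}: $\kappa=\kappa_\var\to\bk=0$, the usual choice being $\kappa=\var$. Then $u^*$ solves the Navier-Stokes equations and transports $\rho^*$.
\end{itemize}

Both systems have global finite-energy weak solutions for large data. This is due to Boudin, Desvillettes, Grandmont and Moussa \cite{BDGM} for \eqref{VNS}, and we refer to Lions \cite{Lions} for \eqref{INS}. When a Fokker-Planck term is added to the Vlasov equation, high-friction limits of weak solutions were obtained by Goudon, Jabin and Vasseur \cite{GJV1,GJV2}, and by Mellet and Vasseur \cite{MV} for compressible fluids. These works use the entropy bound that comes with the diffusion.

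Without diffusion, the energy controls $\rho$ only in $L^1$, and the maximum principle gives only $\|f(t)\|_{L^\infty}\leq e^{dt/\var}\|f_0\|_{L^\infty}$. Inertial particles do form clusters and caustics \cite{Maxey,FFS}. Since $u$ is merely in $L^2_tH^1_x$, even the limit of the product $\rho u$ is then unclear. Jabin \cite{Jabin} treated Vlasov equations with friction and a regular force, Goudon \cite{Goudon} a one-dimensional model, and H\"ofer \cite{Hofer} the coupling with the steady Stokes equations. For \eqref{VNS} itself, the closest work is the memoir of Han-Kwan and Michel \cite{HKM}, which justifies both regimes on $\T^3$; see also Ertzbischoff \cite{Ertz} for a problem with gravity. Their method, like that of \cite{HKMM}, bounds $\rho$ by propagating an estimate of $\nabla u$ in $L^1_tL^\infty_x$. It therefore requires regular data, together with smallness conditions or a short time interval. Recent large-data relaxation limits for the Euler-Poisson system \cite{CJ,PSX} also take place in classes of smooth solutions.

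\medbreak
As far as we know, the high-friction limit of \eqref{VNS} for large weak solutions has remained open, even in dimension two. We solve this problem in regime (F) for $d=2$, and in regime (L) for $d=2,3$. In regime (F) for $d=3$, we prove that all weak solutions converge, with a rate, on the whole lifespan of the smooth solution of \eqref{INS}. Beyond that lifespan our result is partial: the limit equation may contain a defect force, which is controlled by the failure of the energy equality. None of these results requires the data to be small or prepared.

\medbreak
The strategy has an analogue in the work of Crin-Barat and Shou \cite{CBS} on the Jin-Xin system, which builds on Crin-Barat and Danchin \cite{CBD}. They place an $\var$-dependent frequency threshold where the linearized system ceases to be overdamped. Below the threshold, a damped mode decouples the fast dynamics from the slow one. The part of the solution above it is estimated separately and disappears in the limit. The linearized characteristics of \eqref{VNS} have the same eigenvalues as the Jin-Xin system, with the strain $\nabla u$ seen by a particle in place of the squared frequency (see Subsection \ref{spectral}). We put a threshold on the strain accumulated along each trajectory, and use the slip velocity as damped mode. Three new difficulties appear.
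\begin{itemize}
\item The splitting depends on the solution. To bound the mass above the threshold we need a density bound below it, and the two estimates have to be closed together.
\item A bound on the Jacobian does not bound the density, because distant particles could be folded onto each other. We prove injectivity by means of the maximal function, in the spirit of Crippa and De Lellis \cite{CDL}.
\item The particles above the threshold have mass $O(\var)$, but in regime (F) their drag force is only known to be bounded. In dimension two we show that it tends weakly to zero, by a concentration-cancellation argument of the kind introduced by DiPerna and Majda \cite{DM}.
\end{itemize}

Section \ref{section2} contains the statements. The uniform estimates are proved in Section \ref{section3}, and the limit and its rate in Section \ref{section4}. Section \ref{section5} removes the defect force in dimension two. The Appendix collects three auxiliary lemmas.

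\section{Main results}\label{section2}

\subsection{Weak solutions and Lagrangian notations}

Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\T^d)$, and $\PP$ the orthogonal projector onto it. The initial data do not depend on $\var$ and satisfy
\begin{equation}\label{data}
\begin{gathered}
u_0\in L^2_\sigma,\qquad 0\leq f_0(x,v)\leq k(v),\\
k\in L^\infty(\R^d),\qquad K:=\int_{\R^d}(1+|v|)^2k(v)\,dv<\infty.
\end{gathered}
\end{equation}
A \emph{weak solution} of \eqref{VNS} is a distributional solution with these data such that
\[
u\in\mathcal C_w(\R_+;L^2_\sigma)\cap L^2_{loc}(\R_+;H^1),\qquad 0\leq f\in \mathcal C_w(\R_+;L^1)\cap L^\infty_{loc}(\R_+;L^\infty),
\]
and such that, for all $t\geq0$,
\begin{equation}\label{energy}
E(t)+\int_0^t\Big(\|\nabla u\|_{L^2}^2+\frac\kappa\var\iint|v-u|^2f\,dxdv\Big)ds\leq E_0.
\end{equation}
Here $E=\frac12\|u\|_{L^2}^2+\frac\kappa2\iint|v|^2f\,dxdv$ and $E_0=E(0)$. Such solutions are constructed in \cite{BDGM}; see also \cite{HKMMM,HKMM}.

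By Lemma \ref{flow}, $f(t)$ is the image of the measure $f_0\,dz$, $z=(x,v)$, under the flow $(X,V)(t,z)$ of
\begin{equation}\label{char}
\dot X=V,\qquad \var\dot V=-Z,\qquad Z:=V-u(t,X),\qquad (X,V)|_{t=0}=(x,v).
\end{equation}
We call $Z$ the \emph{damped mode}. In differences of positions, $X$ is lifted to $\R^d$. For a function $\Phi(z)$ we set
\[
\langle\Phi\rangle:=\iint\Phi f_0\,dxdv,\qquad \|\Phi\|_0:=\langle|\Phi|^2\rangle^{\frac12}.
\]
Thus the last term in the integrand of \eqref{energy} equals $\frac\kappa\var\|Z\|_0^2$.

The initial velocity for \eqref{INS} is the unique $u_0^*\in L^2_\sigma$, given by the Lax-Milgram theorem, such that
\begin{equation}\label{u0star}
\PP\big((1+\bk\rho_0)u_0^*\big)=u_0+\bk\,\PP j_0.
\end{equation}
We denote by $\mathcal M$ the space of finite vector measures on $\T^d$, and by $\mathbf W_2$ the quadratic Wasserstein distance between measures of equal mass. Constants $C,c>0$ may depend on the data, but never on $\var$, $\kappa$ or the choice of weak solution.

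\subsection{Main results}

We begin with the uniform estimate on which everything else rests.

\begin{Thm}\label{Thm1}
Let $d\in\{2,3\}$ and $\var,\kappa\in(0,1]$, assume \eqref{data}, and let $(u,f)$ be a weak solution of \eqref{VNS}. There exists a measurable function $\theta:\T^d\times\R^d\to[0,1]$ such that, for all nonnegative $b\in L^1(\R^d)$ and $\varphi\in L^1(\T^d)$ and all $t\geq0$,
\begin{align}
&\iint\theta(x,v)\,b(v)\,\varphi(X(t,x,v))\,dxdv\leq2\|b\|_{L^1}\|\varphi\|_{L^1},\label{low}\\
&\iint(1-\theta(x,v))\,b(v)\,dxdv\leq C_d\,\var\,\|\nabla u\|_{L^2(\R_+\times\T^d)}^2\|b\|_{L^1},\label{high}
\end{align}
where $C_d$ depends only on $d$. In particular, let $f^\ell$ and $f^h$ be the images of $\theta f_0$ and $(1-\theta)f_0$ under the flow, and let $\rho^\ell=\int f^\ell dv$. Then $f=f^\ell+f^h$ and
\begin{equation}\label{split}
\sup_{t\geq0}\|\rho^\ell(t)\|_{L^\infty}\leq2K,\qquad \sup_{t\geq0}\|f^h(t)\|_{L^1}\leq C_dKE_0\,\var.
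\end{equation}
\end{Thm}

The next theorem gives the limit under the sole assumption \eqref{data}.

\begin{Thm}\label{Thm2}
Let $d\in\{2,3\}$, assume \eqref{data}, and let $(u^\var,f^\var)$ be weak solutions of \eqref{VNS} for a sequence $\var\to0$, in regime {\rm(F)} or {\rm(L)}. There exist
\[
\rho^*\in L^\infty(\R_+\times\T^d),\qquad u^*\in L^\infty(\R_+;L^2_\sigma)\cap L^2_{loc}(\R_+;H^1),\qquad G\in L^2(\R_+;\mathcal M)
\]
such that, along a subsequence,
\[
\left\{
\begin{aligned}
&u^\var\to u^*&&\text{strongly in }L^2_{loc}(\R_+;L^2),\\
&\rho^\var(t)\rightharpoonup\rho^*(t)&&\text{weakly in }L^1\text{, for every }t\geq0,\\
&f^\var\rightharpoonup\rho^*\otimes\delta_{v=u^*}&&\text{as measures on }\R_+\times\T^d\times\R^d.
\end{aligned}
\right.
\]
The pair $(\rho^*,u^*)$ solves \eqref{INS} in the sense of distributions, with data $(\rho_0,u_0^*)$ and with $G$ on the right-hand side of the momentum equation. For almost every $t>0$,
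\begin{multline}\label{limenergy}
\frac12\int(1+\bk\rho^*)|u^*|^2(t)\,dx+\int_0^t\big(\|\nabla u^*\|_{L^2}^2+c\|G\|_{\mathcal M}^2\big)ds\\
\leq\frac12\int(1+\bk\rho_0)|u_0^*|^2dx.
\end{multline}
Moreover, $G=0$ in regime {\rm(F)} if $d=2$, and in regime {\rm(L)} if $d=2$ or $3$. In these cases $(\rho^*,u^*)$ is a global finite-energy weak solution of \eqref{INS}.
\end{Thm}

Our last result quantifies the convergence in regime (F) when the limit is smooth.

\begin{Thm}\label{Thm3}
Let $d\in\{2,3\}$ and $\kappa=\bk=1$. Assume \eqref{data}, and that $u_0,\rho_0,j_0$ are smooth. Let $(\rho^*,u^*)$ be a smooth solution of \eqref{INS} on $[0,T)$, $0<T\leq\infty$, with data $(\rho_0,u_0^*)$. Set $a^*:=\partial_tu^*+u^*\cdot\nabla u^*$ and $\alpha(t):=(1+t)\|a^*(t)\|_{W^{1,\infty}}$, and suppose that
\[
\mathcal N:=\sup_{t<T}\|u^*(t)\|_{W^{1,\infty}}+\int_0^T\big(\|\nabla u^*\|_{L^\infty}+\alpha+\alpha^2\big)dt<\infty.
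\]
Then, for every $\var\in(0,1]$, every weak solution $(u,f)$ of \eqref{VNS} satisfies, for all $t<T$,
\begin{equation}\label{rate}
\begin{aligned}
\|\nabla(u-u^*)\|_{L^2((0,T)\times\T^d)}&\leq C\sqrt\var,\\
\|(u-u^*)(t)\|_{L^2}&\leq C\big(\sqrt\var+e^{-\frac t{2\var}}\big),\\
\mathbf W_2\big(f(t),\rho^*(t)\otimes\delta_{v=u^*(t)}\big)&\leq C\big((1+t)\sqrt\var+e^{-\frac t{2\var}}\big),
\end{aligned}
\end{equation}
where $C$ depends only on the data and on $\mathcal N$.
\end{Thm}

\begin{Rmk}
We add four observations.
\begin{itemize}
\item The data are ill-prepared. An initial layer replaces $u_0$ by $u_0^*$ and dissipates a fixed amount of energy. Inequality \eqref{limenergy} starts from the energy that remains after this layer.
\item For smooth data, \eqref{INS} has a smooth solution, which is global if $d=2$ and local if $d=3$ (see \cite{Danchin}). Theorem \ref{Thm3} thus applies to every finite $T$ if $d=2$, and to every $T$ less than the lifespan if $d=3$.
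\item In regime {\rm(F)} with $d=3$, we do not prove that $G$ always vanishes. By \eqref{limenergy}, it vanishes for as long as the limit satisfies the energy equality.
\item Theorem \ref{Thm1} uses nothing about $u$ except that it is divergence free and has finite energy and dissipation. It applies equally to passive inertial particles in such a field.
\end{itemize}
\end{Rmk}

\subsection{Spectral analysis of \eqref{char}}\label{spectral}

This subsection is only motivation. The matrix $J=\nabla_xX$ solves
\begin{equation}\label{J}
\var\ddot J+\dot J=AJ,\qquad A:=\nabla u(t,X),\qquad J(0)=I,\quad \dot J(0)=0.
\end{equation}
If $A$ is frozen, each of its eigenvalues $a$ produces the two rates
\[
\lambda_\pm=-\frac1{2\var}\pm\frac1{2\var}\sqrt{1+4\var a}.
\]
With $(\var^2,-|\xi|^2)$ in place of $(\var,a)$, these are the eigenvalues of the Jin-Xin system in \cite{CBS}. There are again two regions.
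\begin{itemize}
\item If $\var|A|\ll1$, then $\lambda_-\approx-1/\var$ and $\lambda_+\approx a-\var a^2$. Since $\tr A=0$, the slow rates add up to about $-\var\tr A^2$, which is Maxey's compression rate \cite{Maxey}.
\item If $\var|A|\gtrsim1$, the rates may be complex and $\det J$ may vanish. This is the formation of caustics described in \cite{FFS}.
\end{itemize}
Both effects are controlled by $\var\int|A|^2dt$. We place the threshold on this quantity, whose average over incompressible trajectories is $\var$ times the viscous dissipation.

\section{Proof of Theorem \ref{Thm1}}\label{section3}

\subsection{Global a-priori estimates}

In this subsection $u$ is any smooth divergence-free field on $\R_+\times\T^d$. We fix $v\in\R^d$ and write $X(t,x)=X(t,x,v)$. Let $g(t,\cdot)$ be the maximal function that Lemma \ref{maximal} associates with $u(t)$. The low-strain set at time $t$ is
\begin{equation}\label{threshold}
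\Omega_t:=\Big\{x:\ \var\int_0^tg^2(s,X(s,x))\,ds\leq\frac1{40}\Big\},\qquad\text{and}\qquad\Omega_\infty:=\bigcap_{t\geq0}\Omega_t.
\end{equation}
We regard these sets either as subsets of $\T^d$ or as periodic subsets of $\R^d$.

\begin{Prop}\label{apriori}
For all $t\geq0$ and all Borel functions $\varphi\geq0$ on $\T^d$,
\begin{equation}\label{aplow}
\int_{\Omega_t}\varphi(X(t,x))\,dx\leq2\int_{\T^d}\varphi\,dx.
\end{equation}
Furthermore,
\begin{equation}\label{aphigh}
|\T^d\setminus\Omega_\infty|\leq C_d\,\var\int_0^\infty\|\nabla u\|_{L^2}^2\,dt.
\end{equation}
\end{Prop}

\subsubsection{Low-strain analysis}

We first isolate the differential inequality that expresses overdamping.

\begin{Lemma}\label{riccati}
Let $q\geq0$ be locally Lipschitz on $[0,t_*)$, with $q(0)=0$ and
\[
\var\dot q+q\leq a+\var q^2\quad\text{a.e.},\qquad\text{where}\quad a\geq0,\quad \var\int_0^{t_*}a^2\,ds\leq\frac1{10}.
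\]
Then, for all $t<t_*$, we have $\var q(t)\leq\frac12$ and $\int_0^tq^2ds\leq4\int_0^ta^2ds$.
\end{Lemma}

\begin{proof}
As long as $\var q\leq\frac12$, we have $\var\dot q+\frac12q\leq a$. Multiplying by $2q$ and using $2aq\leq\frac12q^2+2a^2$ gives
\[
\var q(t)^2+\frac12\int_0^tq^2ds\leq2\int_0^ta^2ds.
\]
Hence $(\var q)^2\leq\frac15<\frac14$, and the estimate extends to $[0,t_*)$ by continuity.
\end{proof}

We claim that $X(t,\cdot):\R^d\to\R^d$ is injective on $\Omega_t$. Let $x\neq x'$ be in $\Omega_t$, and set
\[
\xi(s):=X(s,x)-X(s,x'),\qquad a(s):=g(s,X(s,x))+g(s,X(s,x')).
\]
By \eqref{threshold}, $\var\int_0^ta^2ds\leq\frac1{10}$. By \eqref{char} and Lemma \ref{maximal},
\[
|\var\ddot\xi+\dot\xi|\leq a|\xi|,\qquad\dot\xi(0)=0.
\]
Therefore $\var\frac d{ds}|\dot\xi|+|\dot\xi|\leq a|\xi|$, while $\frac d{ds}|\xi|\geq-|\dot\xi|$. As long as $\xi\neq0$, the quotient $q=|\dot\xi|/|\xi|$ thus satisfies the assumptions of Lemma \ref{riccati}. This yields $|\xi(s)|\geq e^{-s/(2\var)}|\xi(0)|$, so $\xi$ cannot vanish on $[0,t]$. The claim follows. Since $X(t,x+n)=X(t,x)+n$ for $n\in\Z^d$, the induced map of $\T^d$ is injective on $\Omega_t$ as well.

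Next we bound the Jacobian at $x\in\Omega_t$. As long as $J$ is invertible, \eqref{J} shows that $P:=\dot JJ^{-1}$ solves
\begin{equation}\label{P}
\var\dot P+P=A-\var P^2,\qquad P(0)=0.
\end{equation}
Lemma \ref{riccati} applies to the Frobenius norm $q=|P|$, with $a=|A|\leq g(s,X)$. It gives $\var\int_0^s|P|^2ds'\leq\frac1{10}$ for $s\leq t$.

The matrix $P-A=(\nabla_xZ)J^{-1}$ is the Eulerian gradient of the damped mode, and its trace is $\tr P$ because $\tr A=0$. By \eqref{P}, this trace solves a purely damped equation with a quadratic source:
\[
\var\frac d{ds}\tr P+\tr P=-\var\tr P^2.
\]
Thus $\tr P(s)=-\int_0^se^{-(s-s')/\var}\tr P^2\,ds'$, and
\[
|\log\det J(s)|=\Big|\int_0^s\tr P\,ds'\Big|\leq\var\int_0^s|P|^2ds'\leq\frac1{10}.
\]
Consequently $J$ remains invertible on $[0,t]$, and $\det J(t)\geq\frac12$. Together with injectivity, the area formula gives \eqref{aplow}.

\subsubsection{High-strain analysis}

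If $x\notin\Omega_\infty$, the integral in \eqref{threshold} reaches the threshold in finite time, and $x\in\Omega_s$ exactly up to that time. Hence
\[
\var\int_0^\infty\mathbf 1_{\Omega_s}(x)\,g^2(s,X(s,x))\,ds=\frac1{40}\qquad\text{for }x\notin\Omega_\infty.
\]
Only low-strain positions occur in this integral. We may therefore integrate in $x$ and apply \eqref{aplow} at each time $s$:
\[
\frac1{40}|\T^d\setminus\Omega_\infty|\leq\var\int_0^\infty\!\!\int_{\Omega_s}g^2(s,X(s,x))\,dxds\leq2\var\int_0^\infty\|g(s)\|_{L^2}^2ds.
\]
Lemma \ref{maximal} now gives \eqref{aphigh}, and Proposition \ref{apriori} is proved. \qed

\subsection{Passage to weak solutions}

Let $(u,f)$ be a weak solution. Extend $u$ by zero for $t<0$, and let $u^n$ be its mollifications in $(t,x)$. They are divergence free, and $\|\nabla u^n\|_{L^2_{t,x}}\leq\|\nabla u\|_{L^2_{t,x}}$. Let $\theta^n(\cdot,v)$ be the indicator function of the set $\Omega_\infty$ associated with $u^n$ and $v$. By Proposition \ref{apriori}, $\theta^n$ and the flow $X^n$ of $u^n$ satisfy \eqref{low} and \eqref{high}.

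Let $\theta$ be a weak-$*$ limit point of $(\theta^n)$ in $L^\infty$. Inequality \eqref{high} passes to the limit. If $\varphi$ is continuous, Lemma \ref{flow} shows that $\varphi(X^n(t))\to\varphi(X(t))$ in $L^1(b(v)\,dxdv)$. This proves \eqref{low} for continuous $\varphi$. It is then an inequality between two measures on $\T^d$, so it holds for all $\varphi\geq0$. Taking $b=k$ and using \eqref{energy} gives \eqref{split}. The proof of Theorem \ref{Thm1} is complete. \qed

\medbreak
We record a consequence that will replace the Lipschitz bound on $u$.

\begin{Lemma}\label{compare}
Let $X'=X'(x)$ be a measure-preserving map of $\T^d$, with a chosen lift to $\R^d$. For all $w\in H^1(\T^d)$ and $t\geq0$,
\[
\big\langle\theta\,(1+|v|)\,|w(X(t))-w(X')|\big\rangle\leq C\|\nabla w\|_{L^2}\|X(t)-X'\|_0.
\]
Moreover, $\langle(1-\theta)(1+|v|)^2\rangle\leq C\var$.
\end{Lemma}

\begin{proof}
Let $g_w$ be given by Lemma \ref{maximal}. Then $|w(X)-w(X')|\leq|X-X'|\,(g_w(X)+g_w(X'))$ almost everywhere. By \eqref{low} with $b=(1+|v|)^2k$,
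\[
\big\langle\theta(1+|v|)^2\big(g_w^2(X)+g_w^2(X')\big)\big\rangle\leq3K\|g_w\|_{L^2}^2.
\]
The first assertion follows from the Cauchy-Schwarz inequality. The second is \eqref{high} with the same $b$.
\end{proof}

\section{Proof of Theorems \ref{Thm2} and \ref{Thm3}}\label{section4}

\subsection{The initial layer}

Let $\kappa=1$. For $S\in L^2(f_0dz)$, set $\mm S:=\int Sf_0\,dv$. This function is in $L^2(\T^d)$, because $\rho_0$ is bounded. In the fast time $\tau=t/\var$, the layer is described by the linear differential equation
\begin{equation}\label{layer}
\partial_\tau U=\PP\mm S,\qquad\partial_\tau W=-S,\qquad S:=W-U(x),
\end{equation}
for $(U,W)$ in $L^2_\sigma\times L^2(f_0dz)$.

\begin{Lemma}\label{layerlemma}
The solution of \eqref{layer} with data $(u_0-u_0^*,\,v-u_0^*(x))$ tends to zero as $\tau\to\infty$, and
\begin{equation}\label{loss}
\int_0^\infty\|S\|_0^2\,d\tau=E_0-\frac12\int(1+\rho_0)|u_0^*|^2dx.
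\end{equation}
If $u_0,\rho_0,j_0$ are smooth, then for every integer $m\geq0$,
\begin{equation}\label{decay}
\|U(\tau)\|_{H^m}\leq C_me^{-\tau/2},\qquad |S(\tau,z)|+|W(\tau,z)|\leq C(1+|v|)e^{-\tau/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\partial_\tau S=-S-\PP\mm S$, we have
\[
\frac12\frac d{d\tau}\|S\|_0^2=-\|S\|_0^2-\|\PP\mm S\|_{L^2}^2.
\]
So $S$ decays exponentially, and $(U,W)$ converges to a pair of the form $(U_\infty,U_\infty(x))$. The quantity $U+\PP\mm W$ is conserved, and it vanishes initially by \eqref{u0star}. Hence $\PP((1+\rho_0)U_\infty)=0$, which forces $U_\infty=0$.

The pair $(U+u_0^*,W+u_0^*)$ solves \eqref{layer} with data $(u_0,v)$ and with the same $S$. Its energy $\frac12\|U+u_0^*\|_{L^2}^2+\frac12\|W+u_0^*\|_0^2$ has derivative $-\|S\|_0^2$. This gives \eqref{loss}.

Finally, $Q:=\PP\mm S$ solves $\partial_\tau Q+Q=-\PP(\rho_0Q)$, with $Q(0)=\PP(j_0-\rho_0u_0)$. As $\rho_0\geq0$, the Leibniz rule gives, for smooth data,
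\[
\frac d{d\tau}\|Q\|_{H^m}+\|Q\|_{H^m}\leq C_m\|Q\|_{H^{m-1}},
\]
with no right-hand side when $m=0$. By induction, $\|Q\|_{H^m}\leq C_m(1+\tau)^me^{-\tau}$. Now \eqref{decay} follows from the formulas
\[
U=-\int_\tau^\infty Q\,d\tau',\qquad S=e^{-\tau}(v-u_0)-\int_0^\tau e^{-(\tau-\tau')}Q\,d\tau',\qquad W=S+U.\qedhere
\]
\end{proof}

\subsection{Global convergence}

We now prove Theorem \ref{Thm2}, apart from the identity $G=0$ in regime (F) for $d=2$, which is the object of Section \ref{section5}. We omit the index $\var$, fix $T>0$, and extract subsequences without further mention.

\medbreak\noindent\emph{Step 1: uniform bounds.}
Let $\|\cdot\|_\ell$ denote the norm of $L^2((0,T)\times\T^d\times\R^d;\theta f_0\,dzdt)$. For a smooth field $\phi(t,x)$, the difference $D=V-\phi(t,X)$ satisfies
\[
\var\dot D+D=(u-\phi)(t,X)-\var(\partial_t\phi+V\cdot\nabla\phi)(t,X).
\]
We use Duhamel's formula, Young's inequality and \eqref{split}. The choice $\phi=0$ gives $\|V\|_\ell\leq C_T$. For general $\phi$ we then obtain
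\begin{equation}\label{Vphi}
\|V-\phi(t,X)\|_\ell\leq C_{\phi,T}\sqrt\var+\sqrt{2K}\,\|u-\phi\|_{L^2_TL^2}.
\end{equation}
In particular, $j^\ell:=\int vf^\ell dv$ is bounded in $L^2_TL^2$, and $\Sigma^\ell:=\int v\otimes vf^\ell dv$ is bounded in $L^1_TL^1$. By \eqref{char}, these moments satisfy
\begin{equation}\label{moments}
\partial_t\rho^\ell+\dv j^\ell=0,\qquad \var\big(\partial_tj^\ell+\dv\Sigma^\ell\big)=\rho^\ell u-j^\ell.
\end{equation}
Their initial values $\rho^\ell(0)$ and $j^\ell(0)$ tend to $\rho_0$ and $j_0$ in $L^1$, by Lemma \ref{compare}. Combining \eqref{moments} with the fluid equation, we get
\begin{equation}\label{total}
\partial_t(u+\kappa j^\ell)+\dv(u\otimes u+\kappa\Sigma^\ell)-\Delta u+\nabla p=F^h:=\frac\kappa\var\int(v-u)f^hdv.
\end{equation}
By \eqref{split}, the Cauchy-Schwarz inequality and \eqref{energy},
\begin{equation}\label{Fh}
\|F^h(t)\|_{L^1}^2\leq C\frac{\kappa^2}\var\|Z(t)\|_0^2,\qquad\text{so that}\qquad\|F^h\|_{L^2(\R_+;L^1)}\leq C\sqrt\kappa.
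\end{equation}
In the same way,
\begin{equation}\label{slip}
\|\kappa(j^\ell-\rho^\ell u)\|_{L^2(\R_+;L^2)}^2\leq2K\kappa^2\int_0^\infty\|Z\|_0^2dt\leq C\var.
\end{equation}

\medbreak\noindent\emph{Step 2: compactness.}
We may assume that $u\rightharpoonup u^*$ in $L^2_TH^1$, and that $F^h$ converges weakly-$*$ to some $G\in L^2(\R_+;\mathcal M)$. By \eqref{Fh}, $G=0$ in regime (L).

By \eqref{split} and \eqref{moments}, $\rho^\ell$ converges in $\mathcal C([0,T];H^{-1})$ to a bounded function $\rho^*$. With \eqref{split}, this gives the convergence of $\rho(t)$. It also gives $\rho^\ell u\rightharpoonup\rho^*u^*$ in $L^2_TL^2$. The second equation in \eqref{moments} then shows that $j^\ell\rightharpoonup\rho^*u^*$.

We now follow an argument of \cite{Lions}. The field $\PP(u+\kappa j^\ell)$ is bounded in $L^2_TL^2$, and its time derivative is bounded in $L^1_TH^{-3}$ by \eqref{total}. By the Aubin-Lions-Simon lemma \cite{Simon}, it converges strongly in $L^2_TH^{-1}$. Pairing it with $u$ and using \eqref{slip}, we find
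\[
\int_0^T\!\!\int(1+\kappa\rho^\ell)|u|^2dxdt\to\int_0^T\!\!\int(1+\bk\rho^*)|u^*|^2dxdt.
\]
Expanding the square shows that $\int_0^T\!\int(1+\kappa\rho^\ell)|u-u^*|^2dxdt\to0$. Hence $u\to u^*$ in $L^2_TL^2$.

Choosing $\phi$ close to $u^*$ in \eqref{Vphi} now gives $\|Z\|_\ell\to0$. It follows that $f\rightharpoonup\rho^*\otimes\delta_{v=u^*}$ and $\Sigma^\ell\rightharpoonup\rho^*u^*\otimes u^*$. We can therefore pass to the limit in the weak forms of the first equation in \eqref{moments} and of \eqref{total}. Against divergence-free test functions, the initial momentum is $u_0+\bk j_0$. By \eqref{u0star}, this is equivalent to $(1+\bk\rho_0)u_0^*$.

\medbreak\noindent\emph{Step 3: the energy inequality.}
For almost every $t$, we have $u(t)\to u^*(t)$ in $L^2$ and $\langle\theta|Z(t)|^2\rangle\to0$. For such $t$,
\[
\liminf E(t)\geq\frac12\int(1+\bk\rho^*)|u^*|^2(t)\,dx.
\]
In regime (L), inequality \eqref{limenergy} follows at once from \eqref{energy}. In regime (F), we claim that
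\begin{equation}\label{layerloss}
\liminf\frac1\var\int_0^{t_1}\|Z\|_0^2\,dt\geq\int_0^\infty\|S\|_0^2\,d\tau\qquad\text{for every }t_1>0.
\end{equation}
By \eqref{Fh}, we also have $\liminf\frac1\var\int_{t_1}^t\|Z\|_0^2ds\geq c\int_{t_1}^t\|G\|_{\mathcal M}^2ds$. Inserting these bounds in \eqref{energy}, using \eqref{loss} and letting $t_1\to0$ gives \eqref{limenergy}.

To prove \eqref{layerloss}, let a hat denote evaluation at $t=\var\tau$. By \eqref{energy}, $\widehat Z$ is bounded in $L^2(\R_+;L^2(f_0dz))$. Let $S'$ be a weak limit. We have $\|\widehat X-x\|_0\leq C\var\tau$. For smooth divergence-free $\phi(x)$,
\[
\widehat V=v-\int_0^\tau\widehat Z\,d\tau',\qquad\int\widehat u\cdot\phi\,dx=\int u_0\cdot\phi\,dx+\int_0^\tau\big\langle\widehat Z\cdot\phi(\widehat X)\big\rangle d\tau'+O(\var\tau).
\]
Hence $\widehat V\rightharpoonup W':=v-\int_0^\tau S'd\tau'$ and $\widehat u\rightharpoonup U':=u_0+\int_0^\tau\PP\mm S'd\tau'$.

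Fix $\tau_0>0$. The function $\widehat Z-\widehat V+\widehat u(x)=\widehat u(x)-\widehat u(\widehat X)$ is bounded in $L^2(0,\tau_0;L^2(f_0dz))$. Its product with $1-\theta$ therefore tends to zero in $L^1(0,\tau_0;L^1(f_0dz))$. By Lemma \ref{compare}, its product with $\theta$ has $L^1$ norm at most
\[
C\var\tau_0\int_0^{\tau_0}\|\nabla\widehat u\|_{L^2}d\tau\leq C\tau_0^{3/2}\sqrt\var.
\]
Thus $S'=W'-U'(x)$, which means that $(U',W')$ solves \eqref{layer} with data $(u_0,v)$. By uniqueness, $S'=S$. Weak lower semicontinuity of the norm gives \eqref{layerloss}. \qed

\subsection{Convergence rate}

We prove Theorem \ref{Thm3}. Let $(U,W,S)$ be given by Lemma \ref{layerlemma} and evaluated at $\tau=t/\var$, and set $\gamma(t):=e^{-t/(4\var)}$. By \eqref{decay}, these profiles are of size $\gamma^2$. We note that $t\gamma^2\leq C\var\gamma$ and $\int_0^\infty\gamma\,dt=4\var$. Define
\begin{gather*}
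\widetilde u:=u^*+U,\qquad w:=u-\widetilde u,\qquad Y:=V-u^*(t,X)-W,\\
\widetilde Z:=Z-S,\qquad e:=U(X)-U(x).
\end{gather*}
Then $w$ and $Y$ vanish at $t=0$, and
\begin{equation}\label{Yid}
Y=w(X)+\widetilde Z+e.
\end{equation}
The energy bound gives $\|X-x\|_0\leq Ct$, so $\|e\|_0\leq C\var\gamma$. We use the Lyapunov functional
\[
\cL(t):=\frac12\|w\|_{L^2}^2+\frac12\|Y\|_0^2,\qquad\overline\cL(t):=\sup_{s\leq t}\cL(s).
\]
Let $X^*(t,x)$ be the flow of $u^*$. It preserves the Lebesgue measure and maps $\rho_0$ to $\rho^*(t)$. Since $\frac d{dt}(X-X^*)=Y+W+u^*(X)-u^*(X^*)$, Gr\"onwall's lemma gives
\begin{equation}\label{XX}
\|X-X^*\|_0\leq C\big(t\,\overline\cL^{\frac12}+\var\big).
\end{equation}

By \eqref{char}, $\frac12\frac d{dt}\|V\|_0^2=-\frac1\var\langle Z\cdot V\rangle$. Subtracting this identity from \eqref{energy} gives the energy inequality of the fluid alone:
\[
\frac12\|u(t)\|_{L^2}^2+\int_0^t\|\nabla u\|_{L^2}^2ds\leq\frac12\|u_0\|_{L^2}^2+\frac1\var\int_0^t\langle Z\cdot u(X)\rangle\,ds.
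\]
Up to a gradient, the smooth divergence-free field $\widetilde u$ satisfies
\[
\partial_t\widetilde u+\widetilde u\cdot\nabla\widetilde u-\Delta\widetilde u=-\rho^*a^*+\frac1\var\mm S+R,
\]
where $R:=U\cdot\nabla u^*+\widetilde u\cdot\nabla U-\Delta U$ and $\|R\|_{L^2}\leq C\gamma$. We test the equation of $u$ with $\widetilde u$, and that of $\widetilde u$ with $w$. As in the usual weak-strong argument, this yields
\begin{multline*}
\frac12\|w(t)\|_{L^2}^2+\int_0^t\|\nabla w\|_{L^2}^2ds\leq\int_0^t\Big(\frac1\var\big\langle Z\cdot w(X)-S\cdot w(x)\big\rangle\\
+\big\langle(a^*\cdot w)(X^*)\big\rangle-\int(w\cdot\nabla\widetilde u+R)\cdot w\,dx\Big)ds.
\end{multline*}
For the particles, \eqref{char} and \eqref{layer} give
\[
\dot Y=-\frac1\var\widetilde Z-a^*(X)-(Y+W)\cdot\nabla u^*(X).
\]
We multiply this equation by $Y$, integrate, add the two relations and use \eqref{Yid}. The result is
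\begin{equation}\label{Lyap}
\cL(t)+\int_0^t\Big(\|\nabla w\|_{L^2}^2+\frac1\var\|\widetilde Z\|_0^2\Big)ds\leq\int_0^t(I_1+I_2+I_3)\,ds,
\end{equation}
where
\begin{align*}
I_1&:=-\int(w\cdot\nabla\widetilde u+R)\cdot w\,dx-\big\langle\big((Y+W)\cdot\nabla u^*(X)\big)\cdot Y\big\rangle-\frac1\var\langle\widetilde Z\cdot e\rangle,\\
I_2&:=\big\langle(a^*\cdot w)(X^*)-a^*(X)\cdot Y\big\rangle,\qquad I_3:=\frac1\var\big\langle S\cdot(w(X)-w(x))\big\rangle.
\end{align*}
The first term is estimated directly:
\[
I_1\leq\frac1{8\var}\|\widetilde Z\|_0^2+C\big(\|\nabla u^*\|_{L^\infty}+\gamma\big)\cL+C\gamma.
\]
In $I_2$ and $I_3$ we insert $1=\theta+(1-\theta)$, and denote the corresponding parts by $\ell$ and $h$.

For $I_2^\ell$, we replace $Y$ by means of \eqref{Yid} and apply Lemma \ref{compare} to $a^*\cdot w$. For $I_2^h$, we use the Cauchy-Schwarz inequality and the bound $\|w(X^*)\|_0\leq C\|w\|_{L^2}$. This gives
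\begin{align*}
I_2^\ell&\leq C\|a^*\|_{W^{1,\infty}}\big(\|w\|_{H^1}\|X-X^*\|_0+\|\widetilde Z\|_0+\|e\|_0\big),\\
I_2^h&\leq C\|a^*\|_{L^\infty}\sqrt\var\,\cL^{\frac12}.
\end{align*}
By \eqref{XX} and Young's inequality,
\[
I_2\leq\frac14\|\nabla w\|_{L^2}^2+\frac1{8\var}\|\widetilde Z\|_0^2+C(\alpha+\alpha^2)(\overline\cL+\var).
\]

For $I_3^\ell$, we apply Lemma \ref{compare} with $X'=x$, and \eqref{decay}. For $I_3^h$, we write $w(X)=Y-\widetilde Z-e$ and use the second assertion of Lemma \ref{compare}. We obtain
\begin{align*}
I_3^\ell&\leq\frac{Ct\gamma^2}\var\|\nabla w\|_{L^2}\leq\frac14\|\nabla w\|_{L^2}^2+C\gamma,\\
I_3^h&\leq\frac{C\gamma}{\sqrt\var}\big(\cL^{\frac12}+\|\widetilde Z\|_0+\var\big)\leq\frac1{8\var}\|\widetilde Z\|_0^2+\frac\gamma\var\cL+C\gamma.
\end{align*}

Inserting these bounds in \eqref{Lyap}, we arrive at
\[
\overline\cL(t)+\int_0^t\|\nabla w\|_{L^2}^2ds\leq C\int_0^t\Big(\|\nabla u^*\|_{L^\infty}+\alpha+\alpha^2+\frac\gamma\var\Big)(\overline\cL+\var)\,ds.
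\]
The weight has integral at most $\mathcal N+4$. By Gr\"onwall's lemma, the left-hand side is at most $C\var$. With \eqref{decay}, this gives the first two estimates in \eqref{rate}. The third follows from \eqref{XX}, on coupling $(X,V)$ with $(X^*,u^*(t,X^*))$. Theorem \ref{Thm3} is proved. \qed

\begin{Rmk}
The first rate in \eqref{rate} is optimal whenever $u_0-u_0^*$ is not constant. Indeed, we have shown that $\|u-u^*-U\|_{L^2}\leq C\sqrt\var$, while some nonzero Fourier mode of $U$ stays of order one during a time of order $\var$.
\end{Rmk}

\section{The two-dimensional case}\label{section5}

Let $d=2$ and $\kappa=1$. We complete the proof of Theorem \ref{Thm2} by showing that $G=0$. Consider the measure $d\mu:=\var^{-1}(1-\theta)f_0\,dz$ on the labels $z$. By \eqref{split} and \eqref{energy},
\begin{equation}\label{mu}
\int d\mu+\sup_{t\geq0}\var\int|V|^2d\mu+\int_0^\infty\!\!\int|Z|^2d\mu\,dt\leq C.
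\end{equation}
Fix $\phi\in\mathcal C_c^\infty((0,T)\times\T^2;\R^2)$. We have to prove that
\[
\cG(\phi):=\int_0^T\!\!\int F^h\cdot\phi\,dxdt=\int_0^T\!\!\int Z\cdot\phi(t,X)\,d\mu\,dt\longrightarrow0.
\]
The force exerted by particles of speed much less than $\var^{-1/2}$ will vanish by an integration by parts. The faster particles gather in a few very small clusters, and a viscous fluid cannot balance a net force on such clusters.

Below, $C$ may depend on $T$ and $\phi$. We fix an integer $N\geq1$ and a number $\Lambda\geq1$, on which $C$ does not depend. The symbol $o(1)$ refers to $\var\to0$ with $N$ and $\Lambda$ fixed.

\medbreak\noindent\emph{Step 1: slow particles.}
By the pigeonhole principle, there is a speed $L=8^{-i}\var^{-1/2}$, with $N\leq i<2N$, such that
\begin{equation}\label{gap}
\int_0^T\mu\{L\leq|V|<8L\}\,dt\leq\frac CN.
\end{equation}
We call a particle \emph{slow} at time $t$ if $|V|<L$, and \emph{fast} if $|V|\geq8L$. Let $\beta:\R^2\to\R^2$ be smooth, with $\beta(v)=v$ for $|v|\leq L$, $\beta(v)=0$ for $|v|\geq2L$, and $|\nabla\beta|\leq C$. Since $\var\frac d{dt}\beta(V)=-\nabla\beta(V)Z$, an integration by parts in time gives
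\begin{equation}\label{slowforce}
\begin{aligned}
\Big|\int_0^T\!\!\int(\nabla\beta(V)Z)\cdot\phi\,d\mu\,dt\Big|&=\var\Big|\int_0^T\!\!\int\beta(V)\cdot(\partial_t\phi+V\cdot\nabla\phi)\,d\mu\,dt\Big|\\
&\leq C\var L^2\leq C8^{-2N}.
\end{aligned}
\end{equation}

\medbreak\noindent\emph{Step 2: cancellation on the fast clusters.}
Set $r:=\var^2$ and $\zeta(x):=\vartheta(\log|x|/\log r)$. Here $\vartheta:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Thus $\zeta=1$ for $|x|\leq r^2$ and $\zeta=0$ for $|x|\geq r$, and we regard $\zeta$ as a function on $\T^2$. A direct computation gives
\begin{equation}\label{zeta}
\begin{gathered}
\|\nabla\zeta\|_{L^2}^2+\|\Delta\zeta\|_{L^1}\leq\frac C{|\log r|},\qquad\|\zeta\|_{L^2}\leq Cr,\\
\|\zeta\|_{L^{4/3}}\leq Cr^{3/2},\qquad\|\nabla\zeta\|_{L^{4/3}}\leq Cr^{1/2}.
\end{gathered}
\end{equation}
Let $\omega:\R^2\to[0,1]$ be smooth, with $\omega(v)=0$ for $|v|\leq4L$, $\omega(v)=1$ for $|v|\geq8L$, and $|\nabla\omega|\leq C$. Let $H:\R_+\to[0,1]$ be smooth, with $H(0)=0$ and $H=1$ on $[1,\infty)$. Define
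\[
\Psi(t,x):=\Lambda\int\omega(V(t))\,\zeta(x-X(t))\,d\mu,\qquad\chi:=H(\Psi),\qquad\psi:=\chi\phi.
\]
We use $\chi\leq C\Psi$ and $|\Delta\chi|\leq C(|\Delta\Psi|+|\nabla\Psi|^2)$. By \eqref{mu}, \eqref{zeta} and Minkowski's inequality,
\begin{equation}\label{psi}
\sup_t\|\psi\|_{L^2}\leq C\Lambda\var^2,\qquad\sup_t\big(\|\nabla\psi\|_{L^2}+\|\Delta\psi\|_{L^1}\big)=o(1).
\end{equation}
Moreover,
\[
\partial_t\Psi=-\Lambda\int\Big(\omega(V)\,V\cdot\nabla\zeta(x-X)+\frac1\var Z\cdot\nabla\omega(V)\,\zeta(x-X)\Big)d\mu,
\]
so that
\[
\|\partial_t\psi\|_{L^2_TL^{4/3}}\leq C\Lambda\big(\var^{-1/2}r^{1/2}+\var^{-1}r^{3/2}\big)=o(1).
\]

The field $\widetilde\psi:=2\PP\psi$ is divergence free and compactly supported in time, and it belongs to $H^1(0,T;\mathcal C^2)$. It is therefore an admissible test function for the fluid equation. With $F^\ell:=\var^{-1}(j^\ell-\rho^\ell u)$, we obtain
\[
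\cG(\widetilde\psi)=\int_0^T\!\!\int\big(-u\cdot\partial_t\widetilde\psi+(\nabla u-u\otimes u):\nabla\widetilde\psi-F^\ell\cdot\widetilde\psi\big)\,dxdt.
\]
Here $u$ is bounded in $L^2_TH^1\cap L^4_TL^4$, and $\|F^\ell\|_{L^2_TL^2}\leq C\var^{-1/2}$ by \eqref{slip}. Since $\PP$ is bounded on $L^{4/3}$, $L^2$ and $H^1$, it follows that $\cG(\widetilde\psi)=o(1)$. By Lemma \ref{leray} and \eqref{psi}, $\|\widetilde\psi-\psi\|_{L^\infty_{t,x}}=o(1)$. As $F^h$ is bounded in $L^1_TL^1$, we conclude that
\begin{equation}\label{fastforce}
\cG(\chi\phi)=o(1).
\end{equation}

\medbreak\noindent\emph{Step 3: the cut-off covers most fast particles.}
Let $\nu_t$ be the image under $X(t)$ of the restriction of $\mu$ to the set $\{|V|\geq8L,\ \Psi(t,X)<1\}$. If a ball $B$ of diameter $r^2$ has positive $\nu_t$-measure, it contains a point $y$ with $\Psi(t,y)<1$. Since $\Lambda\nu_t(B)\leq\Psi(t,y)$, every such ball satisfies
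\begin{equation}\label{ball}
\nu_t(B)\leq\Lambda^{-1}.
\end{equation}
We also use the crude bound given by the maximum principle. Splitting the $v$-integral at a suitable radius gives $\rho^2\leq C\|f\|_{L^\infty}\int|v|^2f\,dv$. Since $\nu_t\leq\rho(t)/\var$, we deduce that
\begin{equation}\label{crude}
\|\nu_t\|_{L^2}^2\leq C\var^{-2}e^{2T/\var}\qquad\text{for }t\leq T.
\end{equation}
The Green function of $1-\Delta$ on $\T^2$ has a logarithmic singularity, so
\[
\|\nu_t\|_{H^{-1}}^2\leq C\iint\big(1+|\log\dist(y,y')|\big)\,d\nu_t(y)\,d\nu_t(y').
\]
Let $\eta:=e^{-3(T+1)/\var}$. We split this integral into three regions.
\begin{itemize}
\item Distances larger than $r^2/2$ contribute at most $C|\log\var|$.
\item Distances between $\eta$ and $r^2/2$ contribute at most $C(\Lambda\var)^{-1}$, by \eqref{ball}.
\item Distances less than $\eta$ contribute at most $C\eta\|\nu_t\|_{L^2}^2\leq C$, by Young's inequality and \eqref{crude}.
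\end{itemize}
For fast particles we have $8L\leq|u(X)|+|Z|$. Hence
\[
8L\,\nu_t(\T^2)\leq\|u\|_{H^1}\|\nu_t\|_{H^{-1}}+\int|Z|\,d\mu.
\]
We integrate in time and use $L\geq8^{-2N}\var^{-1/2}$. Since $\chi=1$ wherever $\Psi\geq1$, this gives
\begin{equation}\label{cover}
\int_0^T\!\!\int_{\{|V|\geq8L\}}(1-\chi(t,X))\,d\mu\,dt\leq\int_0^T\nu_t(\T^2)\,dt\leq C8^{2N}\Lambda^{-\frac12}+o(1).
\end{equation}

\medbreak\noindent\emph{Step 4: the cut-off misses most slow particles.}
Let primes refer to a second label $z'$. By the definition of $\Psi$,
\[
\int_0^T\!\!\int_{\{|V|<L\}}\chi(t,X)\,d\mu\,dt\leq C\Lambda\,(dt\otimes\mu\otimes\mu)(\mathcal E),
\]
where
\[
\mathcal E:=\{(t,z,z'):\ t\leq T,\ |V|<L,\ |V'|>4L,\ \dist(X,X')\leq r\}.
\]
Cover $[0,T]$ by at most $(T+1)/\var$ consecutive intervals $I$ of length $\var$. Call a label \emph{regular on $I$} if $\int_I|\dot V|\,dt\leq L/2$. Since $\var\dot V=-Z$, the inequalities of Cauchy-Schwarz and Chebyshev give
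\[
\mu\{z\text{ is not regular on }I\}\leq\frac4{\var L^2}\int_I\int|Z|^2d\mu\,dt.
\]
We multiply by $|I|=\var$ and sum over $I$. By \eqref{mu}, the triples in $\mathcal E$ for which $z$ or $z'$ is not regular on the interval containing $t$ have measure at most $CL^{-2}=o(1)$.

Now let $z$ and $z'$ be regular on $I$, and suppose that $(t_0,z,z')\in\mathcal E$ for some $t_0\in I$. One component $\xi$ of $X'-X$ satisfies $\sigma:=|\dot\xi(t_0)|\geq3L/\sqrt2\geq2L$. On $I$ we have $|\dot\xi-\dot\xi(t_0)|\leq L$. So $\xi$ is monotone on $I$, with $\sigma/2\leq|\dot\xi|\leq2\sigma$. It meets at most $2\sigma\var+3$ of the intervals $[n-r,n+r]$, $n\in\Z$, and spends a time at most $4r/\sigma$ in each. Therefore
\[
|\{t\in I:(t,z,z')\in\mathcal E\}|\leq Cr.
\]
After summation over $I$, the remaining triples have measure at most $Cr/\var=C\var$. We have proved that
\begin{equation}\label{miss}
\int_0^T\!\!\int_{\{|V|<L\}}\chi(t,X)\,d\mu\,dt=o(1).
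\end{equation}

\medbreak\noindent\emph{Step 5: conclusion.}
Let $\Pi:=(1-\chi(t,X))\,\mathrm{Id}-\nabla\beta(V)$. Then
\[
\cG(\phi)=\cG(\chi\phi)+\int_0^T\!\!\int(\nabla\beta(V)Z)\cdot\phi\,d\mu\,dt+\int_0^T\!\!\int(\Pi Z)\cdot\phi\,d\mu\,dt.
\]
The matrix $\Pi$ is bounded. It equals $-\chi\,\mathrm{Id}$ on slow particles and $(1-\chi)\,\mathrm{Id}$ on fast ones. By \eqref{gap}, \eqref{cover} and \eqref{miss},
\[
\int_0^T\!\!\int|\Pi|^2d\mu\,dt\leq\frac CN+C8^{2N}\Lambda^{-\frac12}+o(1).
\]
Together with \eqref{slowforce}, \eqref{fastforce}, \eqref{mu} and the Cauchy-Schwarz inequality, this yields
\[
\limsup_{\var\to0}|\cG(\phi)|\leq C\big(8^{-2N}+N^{-\frac12}+8^N\Lambda^{-\frac14}\big).
\]
Letting first $\Lambda\to\infty$ and then $N\to\infty$, we obtain $G=0$. This completes the proof of Theorem \ref{Thm2}. \qed

\section{Appendix}\label{section6}

\subsection{Sobolev vector fields}

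The first lemma is the DiPerna-Lions theory applied to \eqref{char}.

\begin{Lemma}[\cite{DL,CDL}]\label{flow}
Let $d\in\{2,3\}$, $\var>0$ and $u\in L^\infty(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$. System \eqref{char} has a unique regular Lagrangian flow $(X,V)$, which multiplies the Lebesgue measure of sets by $e^{-dt/\var}$. For $f_0\in L^1\cap L^\infty$, the Vlasov equation has a unique solution in $L^\infty_{loc}(\R_+;L^1\cap L^\infty)$. It is the image of $f_0$ under the flow, and $\|f(t)\|_{L^\infty}\leq e^{dt/\var}\|f_0\|_{L^\infty}$. Finally, the flows of the mollifications of $u$ converge to $(X,V)$ locally in measure, for every $t$.
\end{Lemma}

To check the hypotheses of \cite{DL,CDL}, note that the field $(v,(u-v)/\var)$ is in $L^2_{loc}(\R_+;H^1_{loc})$ and has constant divergence $-d/\var$. Its quotient by $1+|v|$ lies in $L^1_{loc}(\R_+;L^1+L^\infty)$. Indeed,
\[
\iint_{\{|v|<|u|\}}\frac{|u|}{1+|v|}\,dvdx\leq C\int|u|^d\,dx,
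\]
and the right-hand side is locally integrable in time.

\begin{Lemma}[\cite{Haj,CDL}]\label{maximal}
Let $w\in H^1(\T^d)$, extended periodically, and let $g_w:=c_dM|\nabla w|$. Here $M$ is the Hardy-Littlewood maximal operator on $\R^d$ and $c_d\geq1$ is a suitable dimensional constant. Then $\|g_w\|_{L^2(\T^d)}\leq C\|\nabla w\|_{L^2(\T^d)}$, and
\[
|\nabla w(y)|\leq g_w(y),\qquad|w(y)-w(y')|\leq|y-y'|\big(g_w(y)+g_w(y')\big)
\]
for all $y,y'\in\R^d$ outside a null set. If $w$ is smooth, this set is empty.
\end{Lemma}

\subsection{The Leray projector in dimension two}

The last lemma rests on the cancellation that underlies the planar Bourgain-Brezis inequality \cite{BB}, in the form used by Maz'ya \cite{Mazya}.

\begin{Lemma}\label{leray}
For every $\psi\in\mathcal C^2(\T^2;\R^2)$,
\[
\|2\PP\psi-\psi\|_{L^\infty}\leq C\big(\|\Delta\psi\|_{L^1}+\|\psi\|_{L^1}\big).
\]
\end{Lemma}

\begin{proof}
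Let $\Gamma$ solve $\Delta^2\Gamma=\delta_0-1$ on $\T^2$. Comparing Fourier coefficients gives
\[
2\PP\psi-\psi=\int_{\T^2}\psi\,dx+\big(\Delta\Gamma\,\mathrm{Id}-2\nabla^2\Gamma\big)*\Delta\psi.
\]
The function $\Gamma$ is smooth away from the origin. Near the origin it differs by a smooth function from $\Gamma_0=\frac1{8\pi}|x|^2\log|x|$. The logarithms cancel in
\[
\Delta\Gamma_0\,\mathrm{Id}-2\nabla^2\Gamma_0=\frac1{4\pi}\Big(\mathrm{Id}-2\,\frac{x\otimes x}{|x|^2}\Big).
\]
The convolution kernel is therefore bounded, and the lemma follows.
\end{proof}

\end{document}
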